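\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\tp}{^{\mathsf T}}
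\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\chara}{char}

\title{Ulrich sheaves on singular complete intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Clifford modules on covers of the projective line, we construct an Ulrich sheaf of rank $2^{g-1}$ on every complete intersection of two quadrics in $\PP^{2g+1}$ that lies on a smooth quadric. For arbitrary complete intersections of two quadrics in $n$ variables, cones excluded, we give the sharp lower bound for the minimal rank of an Ulrich sheaf, and show that the largest value of this minimal rank has order $\sqrt n\,2^{n/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

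\section{Introduction}

We work over an algebraically closed field $k$ with $\chara k\ne 2$. Eisenbud and Schreyer \cite{ES} proved that the least rank of an Ulrich bundle on a smooth complete intersection of two quadrics in $\PP^{2g+1}$ or $\PP^{2g+2}$ is $2^{g-1}$. In characteristic $0$, Jung, Lee and Moon \cite{JLM} have since found all the ranks that occur on smooth intersections. In this paper we drop the smoothness hypothesis. We show that the existence theorem in $\PP^{2g+1}$ holds, with the same rank, as soon as one quadric of the pencil is smooth. We also show that some hypothesis of this kind is needed, and determine how large the minimal rank can be without it.

Let $X\subset\PP^{n-1}$, $n\ge4$, be the scheme defined by a regular sequence of quadratic forms $q_1,q_2$ in $P=k[x_1,\dots,x_n]$. An \emph{Ulrich sheaf} on $X$ is the sheaf associated to a nonzero graded $P/(q_1,q_2)$-module with a free resolution
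\begin{equation}\label{res}
0\longrightarrow P(-2)^m\longrightarrow P(-1)^{2m}\longrightarrow P^m .
\end{equation}
We call $m/4=m/\deg X$ its \emph{rank}. This is the usual rank when $X$ is integral; otherwise we do not require the sheaf to have full support. The \emph{Ulrich complexity} $\uc(X)$ is the least rank of an Ulrich sheaf on $X$. We write $q=sq_1+tq_2$ for the pencil and $\det q\in k[s,t]$ for its discriminant.

\begin{theorem}\label{main1}
Suppose that $X$ lies on a smooth quadric, that is, $\det q\neq0$.
\begin{enumerate}
\item If $X\subset\PP^{2g+1}$, then $X$ carries an Ulrich sheaf of rank $2^{g-1}$. This rank is minimal if $\det q$ is not a square and no quadric of the pencil has corank $\ge2$.
\item If $X\subset\PP^{2g+2}$, then $X$ carries an Ulrich sheaf of rank $2^{g}$. For every odd $g\ge3$ there is such an $X$, with only one singular point, for which this rank is minimal.
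\end{enumerate}
\end{theorem}

The hypothesis allows every Segre symbol, and it holds for every $X$ with isolated singularities that is not a cone. Part (2) shows that the complexity can increase under specialization, so part (1) is not a formal consequence of the smooth case. Under the extra conditions in (1), and in characteristic $0$, we also find all the ranks (Corollary~\ref{allranks}).

Our second main theorem makes no assumption on the pencil. A cone has the same complexity as its base (Remark~\ref{pullback}), so we exclude cones.

\begin{theorem}\label{main2}
Let $X\subset\PP^{n-1}$ be a complete intersection of two quadrics that is not a cone. Then
\[
2^{\lfloor n/2\rfloor-4}\le \uc(X)\le \sqrt n\;2^{n/2},
\]
with one exception: $X_0=V(y_1x_1+y_2x_2,\ y_1x_3+y_2x_4)\subset\PP^5$ has $\uc(X_0)=1/4$. For every $n\ge 4$ the lower bound is attained, and there is an $X$ with $\uc(X)\ge\frac1{64}\sqrt n\,2^{n/2}$.
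\end{theorem}

Thus, apart from $X_0$, singularities lower the complexity by a factor of at most $4$, but they can raise it by an unbounded factor. This factor comes from the Kronecker minimal indices of the pencil. Theorem~\ref{kronecker} computes $\uc(X)$ up to a factor of $16$ whenever these indices are distinct. We do not determine the exact value of $\uc(X)$ for every $X$, and when indices are repeated our estimates for an individual $X$ may differ by a factor of order $\sqrt{\eps_{\max}/\eps_{\min}}$, where $\eps_{\max}$ and $\eps_{\min}$ are the extreme indices.

\medskip
In Section~\ref{sec:clifford} we translate the problem into one about Clifford modules, and show how to obtain these from quadratic bundles on a curve over $\PP^1$.

Section~\ref{sec:perturb} is linear algebra. We prove that a symmetric matrix of even size has a perturbation of rank at most $2$ that is, on each generalized eigenspace, a scalar plus the square of a skew operator. In Section~\ref{sec:existence} we combine this with a hyperelliptic curve to prove the existence statements of Theorem~\ref{main1}.

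In Section~\ref{sec:kronecker} we treat pencils of singular quadrics and prove Theorem~\ref{main2}. Section~\ref{sec:minimal} contains the minimality statements of Theorem~\ref{main1}.

\subsection*{Historical remarks}
Ulrich modules exist on all complete intersections by Herzog, Ulrich and Backelin \cite{HUB}. For two quadrics in $\PP^{2g+1}$, the tensor product of two of Kn\"orrer's matrix factorizations \cite{Kno} has rank $2^{2g-2}$. The notion of Ulrich complexity is from \cite{BES}, and smooth intersections in $\PP^5$ were treated in \cite{CKL}.

The use of Clifford algebras goes back to \cite{BEH} and \cite{Kap}. Proposition~\ref{dictionary} is an elementary form of the correspondence used in \cite{ES}, and Proposition~\ref{divisibility} extends the numerical conditions found there. The idea of restricting a sheaf from a larger and more special intersection also comes from \cite[Section 6]{ES}, whose construction can be read as the case $Y=\PP^1$ of Theorem~\ref{construction}. The Clifford modules attached to isotropic subbundles are those of Addington \cite{Add} and Xie \cite{Xie}.

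Rank one perturbations without symmetry were described by Thompson \cite{Tho}. That a general symmetric one removes a largest Jordan block at each eigenvalue, which is the first step in our proof of Theorem~\ref{perturb}, is known from \cite{MMRR}. Lemma~\ref{dominance} is a form of the weighted dominance criterion for Kronecker modules \cite{SS}; we include a short proof.

\section{Ulrich sheaves \emph{via} Clifford modules on curves}\label{sec:clifford}

Let $V=k^n$, so that $P=\Sym V^*$, and let $T=k[s,t]$ with $s,t$ of degree $2$. The Clifford algebra $C$ of $q$ is the graded $T$-algebra generated by $V$ in degree $1$, with relations $v^2=q(v)$. We call a graded $C$-module \emph{short of multiplicity $m\geq 1$} if it is free over $T$ with $m,2m,m$ generators in degrees $0,1,2$.

\begin{proposition}\label{dictionary}
$X$ carries an Ulrich sheaf of rank $m/4$ if and only if $C$ has a short module of multiplicity $m$.
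\end{proposition}

\begin{proof}
Write the resolution \eqref{res} as $P\otimes M_0\to P\otimes M_1\to P\otimes M_2$, with differential $d$. Choose homotopies $h_1,h_2$ for $q_1,q_2$; they are matrices of linear forms. Put $h=sh_1+th_2$. Since $dh+hd=q$, the map $h^2$ commutes with $d$. It can be nonzero only on $P\otimes M_2$, where $dh^2=h^2d=0$. As $d$ is injective on $P\otimes M_0$, we get $h^2=0$. Hence $(d+h)^2=q$, and $v\mapsto d(v)+h(v)$ makes $T\otimes(M_0\oplus M_1\oplus M_2)$ a short module.

Conversely, let $T\otimes(M_0\oplus M_1\oplus M_2)$ be short. For degree reasons $v$ acts as $d(v)+sh_1(v)+th_2(v)$, where $d(v)$ maps $M_i$ to $M_{i+1}$ and $h_1(v),h_2(v)$ map $M_i$ to $M_{i-1}$. The Clifford relation gives $d^2=0$ and $dh_i+h_id=q_i$. So $d$ defines a complex of the shape \eqref{res} whose homology is killed by $(q_1,q_2)$. This ideal has codimension $2$, so the complex is a resolution by the acyclicity lemma.
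\end{proof}

\begin{remark}\label{pullback}
A short module for $q$ is also a short module for the pullback of $q$ along any linear map $V'\to V$. In particular a cone and its base have the same Ulrich ranks.
\end{remark}

Our lower bounds rest on the following observation.

\begin{lemma}\label{degree}
A nonzero homogeneous $T$-linear endomorphism of a short module $N$ has degree $\ge-2$. If its degree is $-2$, it vanishes on the odd part $N^{\odd}$.
\end{lemma}

\begin{proof}
The generators of $N$ have degree $\le2$, those of $N^{\odd}$ have degree $1$, and $N_i=0$ for $i<0$.
\end{proof}

To construct short modules, let $f\colon Y\to\PP^1$ be a map of even degree $2e>0$ from a smooth connected projective curve, and regard $s,t$ as sections of $\sH=f^*\sO(1)$.

\begin{definition}
A \emph{model of length $\ell$} on $Y$ for a pencil $q$ of quadratic forms on $V$ consists of
\begin{enumerate}
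\item a vector bundle $\sW$ on $Y$ with a quadratic form $Q\colon\sW\to\sH$,
\item a linear map $V\to H^0(\sW)$ along which $Q$ pulls back to $q$, and
\item an isotropic subbundle $\sE\subset\sW$ such that $\sW/\sE$ is an iterated extension of $\ell$ line bundles of degree $e$.
\end{enumerate}
\end{definition}

Models can be pulled back along linear maps $V'\to V$ and along finite maps $Y'\to Y$, with no change of length. The orthogonal sum of models on $Y$ for $q'$ and $q''$ is a model for $q'+q''$, and the lengths add.

\begin{theorem}\label{construction}
If $q$ has a model of length $\ell\ge1$ on a cover of degree $2e$, then $X$ carries an Ulrich sheaf of rank $e\,2^{\ell-3}$.
\end{theorem}

\begin{proof}
Let $\sC_{\sW}$ be the graded Clifford algebra of $Q$. It is generated by $\sW$, in degree $1$, over $\bigoplus_{j\in\ZZ}\sH^j$, where $\sH^j$ has degree $2j$. Put $\sS=\sC_{\sW}/\sC_{\sW}\sE$, so that $\sS_{i+2}=\sS_i\otimes\sH$. Choose a local basis of $\sW$ that ends with a basis of $\sE$. Since $\sE$ is isotropic, the ordered squarefree monomials in the first $\ell$ vectors are a local basis of $\sS$ over $\bigoplus\sH^j$. The filtration of $\sS_i$ by the length of monomials therefore has quotients
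\[
\Lambda^a(\sW/\sE)\otimes\sH^{(i-a)/2},\qquad a\equiv i \bmod 2 .
\]
Thus $\sS_i$ is an iterated extension of $2^{\ell-1}$ line bundles, all of degree $ie$.

Let $\sL$ be a general line bundle of degree $g(Y)-1+e$, and put $m=e2^{\ell-1}$. A general line bundle has $H^0=0$ if its degree is $\le g(Y)-1$, and $H^1=0$ if its degree is $\ge g(Y)-1$. Hence $\sS_{-1}\otimes\sL$ has no cohomology, $H^0(\sS_{-2}\otimes\sL)=H^1(\sS_0\otimes\sL)=0$, and $h^0(\sS_0\otimes\sL)=m$. The direct images of these bundles have rank $2m$, so
\[
f_*(\sS_0\otimes\sL)=\sO^m\oplus\sO(-1)^m,\qquad f_*(\sS_1\otimes\sL)=\sO^{2m}.
\]
This says that the $C$-module $\bigoplus_iH^0(\sS_i\otimes\sL)$ is short of multiplicity $m$. Now apply Proposition~\ref{dictionary}.
\end{proof}

\section{Perturbations of symmetric matrices}\label{sec:perturb}

Give $k^n$ the standard symmetric bilinear form $\langle\ ,\ \rangle$. The generalized eigenspaces of a symmetric matrix are mutually orthogonal, and hence nondegenerate. The goal of this section is the following result.

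\begin{theorem}\label{perturb}
Let $A$ be a symmetric matrix of even size $n$. There are $w_1,w_2\in k^n$ such that $A'=A-w_1w_1\tp-w_2w_2\tp$ has the following property: each generalized eigenspace $V_\lambda$ of $A'$ has even dimension, and $A'|_{V_\lambda}=\lambda+\Omega_\lambda^2$ for a nilpotent skew-adjoint operator $\Omega_\lambda$ on $V_\lambda$.
\end{theorem}

Let $R=k[[t]]$. Units of $R$ are squares, so a symmetric matrix $B$ over $R$ with $\det B\ne0$ is congruent to a diagonal matrix with entries $t^{a_i}$. The partition formed by the $a_i$ is the \emph{type} of $B$. We identify partitions that differ by zeros, and write $|\mu|$ for the sum of the parts of $\mu$. The Jordan type of $A$ at $\lambda\in k$ is the type of $t-A$ over $R_\lambda=k[[t-\lambda]]$.

\begin{definition}
A partition $\mu$ is \emph{adjacent} to $\kappa$ if a symmetric matrix $B$ of type $\kappa$ can be bordered by one row and column to give a symmetric matrix $\left(\begin{smallmatrix}B&\xi\\ \xi\tp&\gamma\end{smallmatrix}\right)$ over $R$ of type $\mu$.
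\end{definition}

This does not depend on the choice of $B$. Indeed, two matrices of the same type become congruent after adding identity blocks, and a bordering of $B\oplus(1)$ is congruent to the sum of $(1)$ and a bordering of $B$.

\begin{lemma}\label{glue}
Let $A$ be symmetric of size $n$. For each $\lambda\in k$ let $\mu_\lambda$ be adjacent to the Jordan type of $A$ at $\lambda$, and suppose that $\sum|\mu_\lambda|=n$. Then there is $w\in k^n$ such that $A-ww\tp$ has Jordan type $\mu_\lambda$ at every $\lambda$.
\end{lemma}

\begin{proof}
Put $B=t-A$ and $\chi=\prod(t-\lambda)^{|\mu_\lambda|}$. For each $\lambda$ choose a bordering $(\xi_\lambda,\gamma_\lambda)$ of $B$ over $R_\lambda$ of type $\mu_\lambda$. After multiplying the last row and column by a unit, we may assume that its determinant is $-\chi$. The natural map
\[
k^n\cong k[t]^n/Bk[t]^n\longrightarrow\bigoplus_\lambda R_\lambda^n/BR_\lambda^n
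\]
is bijective, so there is $w\in k^n$ with $w-\xi_\lambda\in BR_\lambda^n$ for all $\lambda$. By a congruence of determinant $1$ we may assume that $\xi_\lambda=w$. Then
\[
\gamma_\lambda=w\tp B^{-1}w-\chi/\det B .
\]
The right side is a rational function independent of $\lambda$. It is therefore regular on the affine line, and its value at infinity is $-1$. So $\gamma_\lambda=-1$, and the bordered matrix is congruent to $(B+ww\tp)\oplus(-1)$.
\end{proof}

\begin{lemma}\label{chain}
Suppose that $\mu$ is obtained from $\kappa$ by replacing parts $a_1,\dots,a_p\ge0$ with $b_1,\dots,b_p\ge0$. Let $[l_i,u_i]$ be the interval with endpoints $a_i,b_i$, and put $u_0=0$. If $l_i-u_{i-1}$ is even and nonnegative for all $i$, then $\mu$ is adjacent to $\kappa$.
\end{lemma}

\begin{proof}
Allowing any $u_0\ge0$, we show by induction on $p$ that there is a linear form $\xi$ over $R$ with
\[
\sum t^{a_i}x_i^2+t^{u_0}\xi^2\cong\sum t^{b_i}x_i^2 .
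\]
The lemma follows by bordering with $(\xi,-1)$.

The case $p=0$ is trivial. The assertion is symmetric in $a$ and $b$ because $-1$ is a square, and an even power of $t$ can be absorbed in $\xi^2$. So we may assume that $u_0=b_1\le a_1=u_1$. By induction there is a linear form $\eta$ in $x_2,\dots,x_p$ with $\sum_{i\ge2}t^{a_i}x_i^2+t^{a_1}\eta^2\cong\sum_{i\ge2}t^{b_i}x_i^2$. Choose a unit $\beta$ with $\beta^2=1+t^{a_1-b_1}$. The identity
\[
t^{a_1}x_1^2+t^{b_1}(x_1-\beta\eta)^2=t^{b_1}(\beta x_1-\eta)^2+t^{a_1}\eta^2
\]
shows that we can take $\xi=x_1-\beta\eta$.
\end{proof}

Call a partition \emph{paired} if it is a union of an even number of pairs $(x,x+1)$ and any number of quadruples $(x,x,x,x)$, for various $x\ge0$. A paired partition has even sum.

\begin{lemma}\label{pairing}
Let $E\ge1$, and let $\kappa$ be a partition with all parts $\le E$. There is a paired partition $\mu$ adjacent to $\kappa$ with $-E\le|\mu|-|\kappa|\le E$.
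\end{lemma}

\begin{proof}
Add zeros so that the number of parts is divisible by $4$. Set aside groups of parts of the form $(x,x,x+1,x+1)$ as long as possible. We process the other parts in increasing order, keeping an integer $u$ that is at most every unprocessed part. Initially $u=0$. Let $x\le y$ be the two smallest unprocessed parts.
\begin{enumerate}
\item[(a)] If $x-u$ is odd, replace $y$ by $x-1$. The interval is $[x-1,y]$.
\item[(b)] If $x-u$ is even and $x<y$, replace $x$ by $y-1$. The interval is $[x,y-1]$.
\item[(c)] If $x-u$ is even and exactly two unprocessed parts equal $x$, replace $y$ by $x+1$. The interval is $[x,x+1]$.
\item[(d)] If $x-u$ is even and the four smallest unprocessed parts are $x,x,x,z$, replace $z$ by $x$. The interval is $[x,z]$.
\end{enumerate}
The number of unprocessed parts is even, so one of these cases applies. Cases (a)--(c) process two parts and produce a pair, while (d) processes four and produces a quadruple. After each step let $u$ be the right end of the interval. The resulting partition $\mu$ is adjacent to $\kappa$ by Lemma~\ref{chain}. It is paired because the number of parts is divisible by $4$.

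The intervals have disjoint interiors and lie in $[0,E+1]$. Parts are lowered only in (a) and (d), whose intervals lie in $[0,E]$. Hence $-E\le|\mu|-|\kappa|\le E+1$. If the value were $E+1$, the intervals from (b) and (c) would cover $[0,E+1]$. Those from (b) lie in $[0,E-1]$, so (c) would have occurred with $x=E-1$ and with $x=E$. This is impossible, since a further group $(E-1,E-1,E,E)$ could then have been set aside.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perturb}]
For each eigenvalue $\lambda$ of $A$, let $E_\lambda$ be the largest part of the Jordan type, and let $\kappa_\lambda$ be the result of deleting one such part. Put $D=\sum E_\lambda$. By Lemma~\ref{chain}, deleting or inserting one part gives an adjacent partition, as does making no change. So Lemma~\ref{glue} gives $w_1$ such that $A-w_1w_1\tp$ has the types $\kappa_\lambda$, together with $D$ new simple eigenvalues.

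Apply Lemma~\ref{pairing} to $\kappa_\lambda$ and $E_\lambda$ to get $\mu_\lambda$. Since $\sum|\kappa_\lambda|=n-D$, and since $n$ and the $|\mu_\lambda|$ are even, we have $n-\sum|\mu_\lambda|=2D'$ for an integer $D'$ with $0\le D'\le D$. Assign the type $(1,1)=(0,1)\cup(0,1)$ to $D'$ of the new eigenvalues, and the empty type to the others. Lemma~\ref{glue} now gives $w_2$ such that all Jordan types of $A'$ are paired.

On $k[z]/(z^{2x+1})$, the coefficient of $z^{2x}$ in $f(z)g(-z)$ is a nondegenerate symmetric form. Multiplication by $z$ is skew-adjoint, and its square has type $(x,x+1)$. If $J$ is a nilpotent Jordan block of size $2x$ on a space $U$, then $J\oplus(-J\tp)$ is skew-adjoint on the hyperbolic space $U\oplus U^*$, and its square has type $(x,x,x,x)$. So every paired partition is the type of some $\Omega^2$.

Finally, similar self-adjoint operators on nondegenerate spaces are conjugate by an isometry. Indeed, after identifying the operators, the two forms differ by an invertible self-adjoint $G$ commuting with the operator, and $G$ has a square root that is a polynomial in $G$.
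\end{proof}

\section{Ulrich sheaves of rank $2^{g-1}$}\label{sec:existence}

If $\det q\ne0$, we may choose the basis of the pencil and the coordinates so that $q(z)=\langle(t-sA)z,z\rangle$ with $A$ symmetric.

\begin{theorem}\label{regular}
The pencil $\langle(t-sA)z,z\rangle$ in $n$ variables has a model of length $\lceil n/2\rceil+1$ on a double cover of $\PP^1$.
\end{theorem}

\begin{proof}
Adding a variable if necessary, we may assume that $n$ is even. By Theorem~\ref{perturb},
\[
q(z)=\sum_\lambda\big\langle(t-s\lambda-s\Omega_\lambda^2)z_\lambda,z_\lambda\big\rangle+s\,\xi_1(z)\xi_2(z),
\]
where $z_\lambda$ is the component of $z$ in $V_\lambda$, and $\xi_1,\xi_2$ are linear forms with $\xi_1\xi_2=-\langle w_1,z\rangle^2-\langle w_2,z\rangle^2$. Let $Y$ be a smooth double cover of $\PP^1$ whose branch locus contains the point $s=0$ and all eigenvalues $\lambda$ of $A'$. Write $p_\infty$ and $p_\lambda$ for the corresponding ramification points.

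We have $\sH=\sO(2p_\infty)$ and $s=\sigma^2$ for a section $\sigma$ of $\sO(p_\infty)$. The bundle $\sO(p_\infty)^{\oplus2}$, with the product form and the map $z\mapsto(\sigma\xi_1(z),\sigma\xi_2(z))$, is a model of length $1$ for the last term. It remains to find a model of length $\frac12\dim V_\lambda$ for the term indexed by $\lambda$.

Put $\Omega=\Omega_\lambda$. Near $p_\lambda$ set $s=1$, and choose a formal parameter $\tau$ with $\tau^2=t-\lambda$. Since $\Omega$ is skew-adjoint,
\begin{equation}\label{square}
\big\langle(\tau^2-\Omega^2)z,z\big\rangle=\big\langle(\tau+\Omega)z,(\tau+\Omega)z\big\rangle .
\end{equation}
Let $\sW\supset V_\lambda\otimes\sO_Y$ be the bundle that agrees with $V_\lambda\otimes\sO_Y$ away from $p_\lambda$, and whose completed stalk at $p_\lambda$ is $(\tau+\Omega)^{-1}V_\lambda[[\tau]]$. By \eqref{square}, our $\sH$-valued quadratic form extends to $\sW$.

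There is a complete $\Omega$-stable flag in $V_\lambda$ whose middle term $U$ is isotropic. To find $U$, choose an isotropic vector $v\ne0$ in $\ker\Omega$ and pass to $v^\perp/v$; when $\Omega\neq0$, any nonzero vector of $\ker\Omega\cap\operatorname{im}\Omega$ will do. Each term $U'$ of the flag spans a subbundle of $\sW$ with completed stalk $(\tau+\Omega)^{-1}U'[[\tau]]$. As $\Omega$ acts by zero on the quotients of the flag, the successive quotients of these subbundles are all isomorphic to $\sO(p_\lambda)$, which has degree $1$. The subbundle $\sE$ spanned by $U$ is isotropic, because $U$ is isotropic and $\Omega$-stable. This is the required model.
\end{proof}

By Theorem~\ref{construction} with $e=1$, we obtain an Ulrich sheaf of rank $2^{\lceil n/2\rceil-2}$ whenever $\det q\ne0$. This proves the existence statements in Theorem~\ref{main1}.

\section{Pencils of singular quadrics}\label{sec:kronecker}

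Let $\rho$ be the rank of a general quadric in the pencil, and put $b=n-\rho$. Choose $q_2$ of rank $\rho$. By Kronecker's classification (\cite[Chapter XII]{Gan}, \cite{Wat}) there are coordinates in which
\begin{equation}\label{normal}
q=\sum_{i=1}^b\sum_{a=1}^{\eps_i}y_{ia}\,(s\,x_{i,a-1}+t\,x_{ia})+\langle(t-sA)z,z\rangle .
\end{equation}
We call the double sum the \emph{singular part} and the last term the \emph{regular part}. The integers $\eps_1\le\dots\le\eps_b$ are the \emph{minimal indices}. In this section $X$ is not a cone, which means that all $\eps_i\ge1$. Put $c_i=\eps_1+\dots+\eps_i$. The regular part has $\rho-2c_b$ variables.

Let $j(X)$ be the least cardinality of a set $I\subset\{1,\dots,b\}$ such that
\begin{equation}\label{cover}
2+\sum_{l\in I,\ l\le i}(2\eps_l+1)\ \ge\ c_i\qquad\text{for } i=1,\dots,b .
\end{equation}

\begin{theorem}\label{kronecker}
With this notation:
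\begin{enumerate}
\item $\uc(X)\ge2^{\lceil\rho/2\rceil+j(X)-4}$.
\item $\uc(X)\ge2^{\lceil\rho/2\rceil+\lfloor b/2\rfloor-4}$, unless $X$ is projectively equivalent to $X_0$.
\item If the $\eps_i$ are distinct, then $\uc(X)\le2^{\lceil\rho/2\rceil+j(X)}$.
\item If $b\ge1$, then $\uc(X)<\sqrt{2\eps_b/\eps_1}\;2^{n/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1) and (2)]
Let $N$ be a short module of multiplicity $m$. Let $e_{ia},f_{ia}\in V\subset C$ be the basis vectors dual to $y_{ia},x_{ia}$. The $f_{ia}$ generate an exterior algebra. The graded commutator with $e_{ia}$ is a graded derivation $D_{ia}$ of $C$ that preserves the annihilator of $N$. It sends $f_{i,a-1}$ to $s$ and $f_{ia}$ to $t$, and kills the other basis vectors. It follows that the elements
\[
\theta_i=\sum_{a=0}^{\eps_i}(-s)^at^{\eps_i-a}f_{ia},\qquad \deg\theta_i=2\eps_i+1,
\]
anticommute with $V$ and have square zero. Write $\theta_I=\prod_{i\in I}\theta_i$. We need two facts.

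\smallskip
(A) \emph{If $\theta_IN\ne0$, then $4m\ge2^{\lceil\rho/2\rceil+|I|}$.} Extend scalars from $T$ to the algebraic closure of $k(s,t)$, obtaining a $\ZZ/2$-graded Clifford module $S$ of dimension $4m$. For a graded submodule $S'$, the space $\theta_iS'$ is again a graded submodule, and $\dim S'\ge2\dim\theta_iS'$ because $\theta_i^2=0$. So $4m\ge2^{|I|}\dim\theta_IS$. A nonzero graded Clifford module for a form of rank $\rho$ has dimension at least $2^{\lceil\rho/2\rceil}$.

\smallskip
(B) \emph{Let $\omega$ be some $\theta_I$ or a vector of the regular part, with $\omega N\ne0$. If $0\le a_i\le\eps_i$, then $\omega\prod_i(f_{i0}\cdots f_{i,a_i-1})$ does not annihilate $N$.} Indeed, applying $D_{i,a_i},\dots,D_{i1}$ in this order, for each $i$, turns this element into $\pm s^{\sum a_i}\omega$.

\smallskip
To prove (1), build a set $I$ by running through $i=1,\dots,b$ and adjoining $i$ whenever the product of the $\theta$'s remains nonzero on $N$. Fix $i$ and put $J=I\cap\{1,\dots,i\}$. Then $\theta_JN\ne0$, and $\theta_J\theta_lN=0$ for all $l\le i$. Put $\phi_l=f_{l0}\cdots f_{l,\eps_l-1}$ and $\phi'_l=f_{l1}\cdots f_{l,\eps_l}$. We have
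\[
t^{\eps_l}\phi_l-s^{\eps_l}\phi'_l=\theta_l\,f_{l1}\cdots f_{l,\eps_l-1},
\]
and therefore $t^{c_i}\theta_J\phi_1\cdots\phi_i=s^{c_i}\theta_J\phi'_1\cdots\phi'_i$ in the free $T$-module $\End_T(N)$. So the operator $\theta_J\phi_1\cdots\phi_i$, which is nonzero by (B), is divisible by $s^{c_i}$. The quotient has degree $\deg\theta_J-c_i$, and this is at least $-2$ by Lemma~\ref{degree}. Thus $I$ satisfies \eqref{cover}, and (1) follows from (A).

For (2), let $j$ be the largest size of a set $I$ with $\theta_IN\ne0$. By (A) we may assume that $j<\lfloor b/2\rfloor$. The operator $\xi=f_{10}f_{20}\cdots f_{b0}$ is nonzero by (B). Write $t^{\eps_i}f_{i0}=\theta_i+sg_i$, where $g_i$ is a $T$-linear combination of the $f_{ia}$. Expanding the product shows that $t^{c_b}\xi$, and hence $\xi$, is divisible by $s^{b-j}$ in $\End_T(N)$. The quotient has degree $2j-b\le-2$. By Lemma~\ref{degree}, $b=2j+2$ and $\xi N^{\odd}=0$.

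Let $\omega$ be one of the $\theta_i$ or a vector of the regular part. It is odd, so $\omega\xi=\pm\xi\omega$ vanishes on both $N^{\odd}$ and $N^{\ev}$. By (B), $\omega N=0$. Hence $j=0$ and $b=2$. There is no regular part, since it would contain a vector with $\omega^2\ne0$. The set $I$ built above is empty, so \eqref{cover} gives $\eps_1=\eps_2=1$. This is the pencil of $X_0$.
\end{proof}

For the upper bounds we describe the singular part by vector bundles. Let $\Lambda$ be an auxiliary projective line with coordinates $\sigma,\tau$. A bundle $\sG$ on $\Lambda$ defines a pencil
\[
q_{\sG}(y,x)=x\big((s\sigma+t\tau)y\big)\qquad\text{on}\quad H^0(\sG)\oplus H^0(\sG(1))^* .
\]
In monomial bases, the singular part of \eqref{normal} is $q_{\sG_0}$ for $\sG_0=\bigoplus\sO(\eps_i-1)$. If $\varphi\colon\sG\to\sG_0$ is surjective on global sections, then $q_{\sG_0}$ is a pullback of $q_{\sG}$: lift $y$ by a linear section of $H^0(\varphi)$, and send $x$ to $x\circ\varphi$.

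Say that a list of integers $\alpha_l\ge0$ \emph{dominates} $\eps$ if
\[
\sum_{l:\ \alpha_l\le\eps_i}\alpha_l\ \ge\ c_i\qquad\text{for }i=1,\dots,b.
\]

\begin{lemma}\label{dominance}
If $(\alpha_l)$ dominates $\eps$, there is a map $\sG=\bigoplus\sO(\alpha_l-1)\to\sG_0$ that is surjective on global sections.
\end{lemma}

\begin{proof}
We use induction on $b$. Write $\sG=\sG'\oplus\sG''$, where $\sG'$ collects the summands with $\alpha_l\le\eps_1$. Since $h^0(\sG')\ge\eps_1$, there is a map $\sG'\to\sO(\eps_1-1)$, given by monomials, that is surjective on sections, and hence surjective. Its kernel $\sG_1\subset\sG'$ has $H^1(\sG_1)=0$. So $\sG_1=\bigoplus\sO(\beta_l-1)$ with $0\le\beta_l\le\eps_1$ and $\sum\beta_l=h^0(\sG')-\eps_1$. By induction there is a map $\sG_1\oplus\sG''\to\bigoplus_{i\ge2}\sO(\eps_i-1)$ that is surjective on sections. It extends to $\sG$ because $\Ext^1(\sO(\eps_1-1),\sO(\eps_i-1))=0$. Together the two maps give the result.
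\end{proof}

\begin{proposition}\label{halves}
Let $a_1,\dots,a_j\ge0$ be integers such that the list of the $2j$ numbers $\lfloor a_l/2\rfloor,\lceil a_l/2\rceil$ dominates $\eps$. Then $\uc(X)\le2^{\lceil\rho/2\rceil+j-1}$.
\end{proposition}

\begin{proof}
If $\sum a_l>c_b$, lower a largest $a_l$ by $1$. This lowers a largest member of the list by $1$, and so preserves dominance. Thus we may assume that $\sum a_l=c_b$.

Let $\pi\colon\Lambda'\to\Lambda$ be the double cover $\sigma=\xi^2$, $\tau=-\eta^2$, and put $\sB=\bigoplus\sO_{\Lambda'}(a_l-1)$. Then
\[
\sG=\pi_*\sB=\bigoplus_l\sO(\lfloor a_l/2\rfloor-1)\oplus\sO(\lceil a_l/2\rceil-1),
\]
so the singular part of $q$ is a pullback of $q_{\sG}$ by Lemma~\ref{dominance}. On the double cover $Y_1=\PP^1$ given by $s=u^2$, $t=v^2$, we have $s\sigma+t\tau=(u\xi+v\eta)(u\xi-v\eta)$. Let $B=H^0(\sB(1))$, a space of dimension $c_b+j$. The hyperbolic bundle $(B\oplus B^*)\otimes\sO_{Y_1}(1)$, with the map
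\[
H^0(\sB)\oplus H^0(\sB(2))^*\ni(y,x)\longmapsto\big((u\xi-v\eta)y,\ x\circ(u\xi+v\eta)\big),
\]
is a model of length $c_b+j$ for $q_{\sG}$.

By Theorem~\ref{regular}, the regular part has a model of length $\lceil\rho/2\rceil-c_b+1$ on a double cover $Y_2$. Pull both models back to a component of the normalization of $Y_1\times_{\PP^1}Y_2$, which has degree $2$ or $4$ over $\PP^1$. Their sum is a model for $q$ of length $\lceil\rho/2\rceil+j+1$, and Theorem~\ref{construction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kronecker} (3) and (4)]
For (3), let $I$ be a smallest set satisfying \eqref{cover}. Take for the $a$'s the number $2$ and the numbers $2\eps_l+1$, $l\in I$. Since the indices are distinct, $\eps_l+1\le\eps_i$ for $l<i$. Dominance at $i\notin I$ thus follows from \eqref{cover} for $i$. At $i\in I$ it follows from \eqref{cover} for $i-1$, because the list also contains $\eps_i$. Now apply Proposition~\ref{halves}.

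For (4), define a set $I$ and integers $r_0=0,r_1,\dots,r_b$ as follows. If $r_{i-1}<\eps_i$, put $i$ in $I$ and let $r_i=r_{i-1}+\eps_i$. Otherwise let $r_i=r_{i-1}-\eps_i$. By induction,
\[
r_i=\sum_{l\in I,\ l\le i}2\eps_l-c_i\qquad\text{and}\qquad0\le r_i<2\eps_i .
\]
So Proposition~\ref{halves} applies to the numbers $2\eps_l$, $l\in I$. To estimate $|I|$, put $\Phi(r,\eps)=r+\max(r,\eps)$. The ratio $\Phi(r_i,\eps_i)/\Phi(r_{i-1},\eps_i)$ is $2$ if $i\in I$ and $1/2$ otherwise. Since $\Phi$ is nondecreasing in $\eps$, we get
\[
2^{2|I|-b}\,\eps_1\le\Phi(r_b,\eps_b)<4\eps_b .
\]
Hence $\uc(X)\le2^{(\rho+1)/2+|I|-1}<\sqrt{2\eps_b/\eps_1}\;2^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The upper bound follows from Section~\ref{sec:existence} if $b=0$, and otherwise from Theorem~\ref{kronecker}(4), since $2\eps_b<n$. The lower bound follows from Theorem~\ref{kronecker}(2), since $\lceil\rho/2\rceil+\lfloor b/2\rfloor\ge\lfloor n/2\rfloor$. On $X_0$ the module $P/(y_1,y_2)$ has $m=1$.

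For the sharpness of the lower bound, recall that a quadric of rank $2a$ has a linear matrix factorization of size $2^{a-1}$ \cite{Kno}. If $n$ is even, take $q_1,q_2$ in disjoint sets of variables, of positive even ranks with sum $n$. The tensor product of the two cokernels has $m=2^{n/2-2}$. If $n$ is odd, take $q_1=xy$ and $q_2=xz+Q$, with $Q$ nondegenerate in $n-3$ further variables. A factorization of $Q$ gives an Ulrich sheaf supported on $V(x,Q)$, with $m=2^{\lfloor n/2\rfloor-2}$.

For the upper bound, take $\eps_i=2^{i+1}-1$. The first $b$ blocks use $2^{b+3}-b-8$ variables. Take $b\ge0$ maximal such that this is at most $n$, and use the remaining variables for a general regular part. Then $n<2^{b+4}$. Since $\eps_i>2+\sum_{l<i}(\eps_l+1)$, condition \eqref{cover} forces $i\in I$ for every $i$, so $j(X)=b$. By Theorem~\ref{kronecker}(1),
\[
\uc(X)\ge2^{(n+b)/2-4}>\tfrac1{64}\sqrt n\;2^{n/2}.\qedhere
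\]
\end{proof}

\section{Minimality of the ranks}\label{sec:minimal}

In this section we assume that either $n=2g+2$ and $\det q$ is not a square, or $n=2g+3$ and $\det q\ne0$. Let $K=k(t)$, regarded as a $T$-algebra by $s\mapsto1$. The even Clifford algebra $C_K^{\ev}$ is central simple of degree $2^g$ over a quadratic extension of $K$ in the first case, and of degree $2^{g+1}$ over $K$ in the second. So the dimension of a $C_K^{\ev}$-module is divisible by $2^{g+1}$, and determines the module. A $\ZZ/2$-graded $C_K$-module is induced from its even part, so it too is determined by its dimension.

\begin{proposition}\label{divisibility}
Every Ulrich sheaf on $X$ has rank $r2^{g-2}$ for an integer $r$. If all quadrics of the pencil have rank $\ge2g+1$, then $rg$ is even.
\end{proposition}

\begin{proof}
Let $N$ be short of multiplicity $m$. The remarks above give $2m=r2^{g+1}$, which is the first assertion.

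There is a subspace $U\subset V$ of codimension $g+2$ that is isotropic for $q_1$ and $q_2$: this holds for smooth intersections \cite{Reid}, and is a closed condition. The module $N'=C/CU$ is $T$-free with $\binom{g+2}{i}$ generators in degree $i$. The even parts of $N'$ and $N$ define bundles $\sN'$ and $\sN$ on $\PP^1$. The first has rank $2^{g+1}$ and degree $-\sum_ii\binom{g+2}{2i}=-(g+2)2^{g-1}$. The second has rank $r2^{g+1}$ and degree $-r2^g$.

For $a\gg0$ there is an injection $\sN'(-a)^{\oplus r}\to\sN$ compatible with the even Clifford algebra. Its cokernel has length congruent to $rg2^{g-1}$ modulo $2^g$. This cokernel is filtered by modules over the even Clifford algebras of members of the pencil. If these members have rank $\ge2g+1$, each such algebra contains a matrix algebra of size $2^g$ with the same unit, so the length is divisible by $2^g$.
\end{proof}

Now suppose that $N$ is short with $4m=2^\ell$ and $2\ell>n$. Enlarge $V_K$ to a nondegenerate quadratic space $W$ of dimension $2\ell$ and square discriminant. By Tsen's theorem $W$ is hyperbolic. Its spinor module has dimension $2^\ell$, and so is isomorphic to $N_K$ as a graded $C_K$-module. Thus $W$ acts on $N_K$ by odd operators, extending the action of $V$, and its Clifford algebra acts faithfully.

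Consider the bundle on $\PP^1$ associated to the free module $\bigoplus_i\End_T(N)_{2i+1}$, and let $\sW$ be the subbundle with generic fiber $W$. Squaring is a quadratic form $\sW\to\sO(1)$. Let $\Delta$ be the number of zeros of its discriminant, counted with multiplicity.

\begin{lemma}\label{disc}
We have $\Delta\ge2\ell-4$.
\end{lemma}

\begin{proof}
We have $\Delta=2\ell-2\deg\sW$. Write $\sW=\bigoplus\sO(a_i)$. The summands give endomorphisms $w_i$ of $N$, of degrees $1-2a_i$, which form a basis of $W$. The product of those with $a_i>0$ is nonzero and has degree at most $-\deg\sW$. So $\deg\sW\le2$ by Lemma~\ref{degree}.
\end{proof}

We estimate $\Delta$ locally. Complete at a point of $\PP^1$, call the local ring $R=k[[t]]$ and its fraction field $F$, and trivialize $\sO(1)$. Then $N$ gives a lattice $\Gamma=\Gamma^+\oplus\Gamma^-$ in the spinor module of $W_F$, and $\sW$ gives the lattice
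\[
L=\{w\in W_F: w\Gamma\subset\Gamma\}\supset V\otimes R .
\]
We use two remarks about lattices $L$ of this kind.

\smallskip
(i) If $e,f\in L$ satisfy $e^2=f^2=0$ and $ef+fe=1$, then $\Gamma=\Gamma_1\oplus e\Gamma_1$ with $\Gamma_1=\ker f|_\Gamma$. Moreover $L=\langle e,f\rangle\perp L_1$, where $L_1$ is the lattice defined by $\langle e,f\rangle^\perp$ and $\Gamma_1$. So we can split off any unimodular sublattice of even rank without changing the valuation of the discriminant.

\smallskip
(ii) Suppose that $\dim W_F=4$. The hyperbolic form of rank $4$ is the determinant on $2\times2$ matrices. So, in bases of $\Gamma^\pm$, the space $W_F$ consists of the operators that act on $\Gamma^+$ by an arbitrary matrix $\phi$ and on $\Gamma^-$ by $c\adj\phi$, for a fixed $c\in F^*$. Interchanging $\Gamma^\pm$ inverts $c$, so we may assume that $c\in R$. Then $L=\Hom(\Gamma^+,\Gamma^-)$, with the form $c\det$ and discriminant $c^4$ up to a unit.

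\begin{proposition}\label{evenmin}
Let $n=2g+2$, with $\det q$ not a square. Suppose that each Jordan type of the pencil has at most two parts, and that the sum of the second largest parts is less than $g/2$. Then $\uc(X)=2^{g-1}$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:existence} and Proposition~\ref{divisibility}, it suffices to exclude the rank $2^{g-2}$, for which $2\ell=n+2$. At a point with Jordan type $(a_1,a_2)$, where $a_1\ge a_2\ge0$, the lattice $V\otimes R$ is diagonal with entries $1,\dots,1,t^{a_2},t^{a_1}$. Split off the first $n-2$ entries by (i). We are then in case (ii), and the form $c\det$ takes the value $t^{a_2}$. So the point contributes at most $4a_2$ to $\Delta$. Hence $\Delta<2g=2\ell-4$, contradicting Lemma~\ref{disc}.
\end{proof}

\begin{proposition}\label{oddmin}
Let $n=2g+3$ with $g\ge2$, and let $q=\langle(t-sA)z,z\rangle$, where $A$ is symmetric and nilpotent of Jordan type $(2g+2,1)$. Then $X$ has exactly one singular point, and $\uc(X)>2^{g-1}$. If $g$ is odd, then $\uc(X)=2^g$.
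\end{proposition}

\begin{proof}
The singular points of $X$ are the isotropic lines in $\ker A$. The standard form has rank $1$ on this plane, so there is just one.

By Section~\ref{sec:existence} and Proposition~\ref{divisibility}, it suffices to exclude the rank $2^{g-1}$; taking direct sums then excludes $2^{g-2}$ as well. For this rank $2\ell=n+3$. At a point other than $t=0$, the lattice $V\otimes R$ is unimodular. After splitting off rank $n-1$ we are in case (ii) with $c$ a unit, and there is no contribution to $\Delta$.

At $t=0$ the diagonal entries are $1,\dots,1,t,t^{2g+2}$. After splitting off rank $n-3$, we have $\dim W_F=6$, the lattices $\Gamma^\pm$ have rank $4$, and $L$ contains orthogonal vectors $u,w$ with $u^2=1$ and $w^2=t$. The even operator $\varpi=uw$ has $\varpi^2=-t$. So $R'=R[\varpi]=k[[\varpi]]$ is a discrete valuation ring, over which $\Gamma^\pm$ are free of rank $2$. Let $F'$ be its fraction field. The space $W_4=\langle u,w\rangle^\perp$ commutes with $\varpi$, so (ii) applies over $R'$ to the lattice
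\[
L'=\{x\in W_4\otimes_FF': x\Gamma\subset\Gamma\}.
\]
Conjugation by $u$ sends $x$ to $-\bar x$, where the bar denotes Galois conjugation. Since $u$ preserves $\Gamma$, the lattice $L'$ is Galois stable. By (ii) we have $L'\Gamma^+=\Gamma^-$ and $L'\Gamma^-=c\,\Gamma^+$. But $u$ interchanges $\Gamma^+$ and $\Gamma^-$, so $c$ is a unit and $L'$ is unimodular.

For $x\in L'$, both $x+\bar x$ and $\varpi(x-\bar x)$ lie in $L_4=L'\cap W_4$. Hence $\varpi L'\subset L_4\otimes R'$, and the discriminant of $L_4$ divides $\varpi^8=t^4$. Since $L\supset\langle u,w\rangle\perp L_4$, we get $\Delta\le5$. But Lemma~\ref{disc} requires $\Delta\ge2g+2\ge6$.
\end{proof}

Propositions~\ref{evenmin} and \ref{oddmin} complete the proof of Theorem~\ref{main1}. We end by extending the list of ranks conjectured in \cite{ES}, and proved in \cite{JLM}, to a class of singular intersections.

\begin{corollary}\label{allranks}
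Suppose that $\chara k=0$ and $X\subset\PP^{2g+1}$, that $\det q$ is not a square, and that no quadric of the pencil has corank $\ge2$. Then the ranks of the Ulrich sheaves on $X$ are exactly the numbers $r2^{g-2}$ with $r\ge2$ and $rg$ even.
\end{corollary}

\begin{proof}
The conditions are necessary by Propositions~\ref{divisibility} and \ref{evenmin}. Each Jordan type of $A$ has at most one part, so Lemmas~\ref{glue} and \ref{chain} give $w$ such that $A'=A-ww\tp$ has distinct eigenvalues. Then $q$ is the restriction of $\langle(t-sA')z,z\rangle-sz_0^2$ to the hyperplane $z_0=\langle w,z\rangle$. The larger pencil has squarefree discriminant, so it defines a smooth intersection in $\PP^{2g+2}$. By \cite[Theorem B]{JLM}, such an intersection carries an Ulrich bundle of rank $r2^{g-2}$ whenever $r\ge2$ and $rg$ is even. Now use Remark~\ref{pullback}.
\end{proof}

\end{document}
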